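\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\P}{\operatorname{P}}

\begin{document}

\title{Matched Filtering of Many Echoes at the Shannon Limit\\ in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of $k$ continuous-valued delays of a known pulse from a limited number of noisy frequency-domain samples. The delays are independent and uniform, the time-bandwidth product is $N$, and $1\ll k\ll N$. We show that the number of nonadaptive samples needed to locate almost all of the echoes is asymptotically $m^\star=k\log(N/k)/\cC$. Here $\cC$ is a Gaussian multiple-access capacity, equal to $\log(1+\mathrm{SNR})$ when the echoes have equal strength. Our main result is that a fast greedy algorithm reaches this limit: for every $\eps>0$, it uses $(1+\eps)m^\star$ samples and $k(\log N)^{O(1/\eps^2)}$ operations. The frequencies are taken in short clusters, and the echoes are found by matched filtering and cancelled in order of arrival. Each echo then suffers interference from one side only, and we prove that this is enough to attain capacity. Exchanging time and frequency gives an off-grid sparse Fourier transform that runs in nearly linear time and has exactly optimal sample complexity in this model.
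\end{abstract}

\section{Introduction}

\subsection{Limited Samples and Limited Computation}

A receiver that only needs the arrival time of a known pulse can get by with very little data. Eftekhari, Romberg, and Wakin~\cite{ERW} proved that correlating the template with random samples of the received spectrum locates a single echo. The number of samples required is of order $(\log N)/\mathrm{SNR}$, where $N$ is the time-bandwidth product. They also raised two further issues. One is the presence of several echoes, for which they suggested a greedy, iterative procedure. The other is the search for the correlation peak, which on a grid takes about $N$ evaluations.

With many echoes, the demands for few samples and for little computation appear to conflict. Suppose that there are $k$ echoes of equal strength and that each sample has signal-to-noise ratio $S$. A delay carries about $\log(N/k)$ nats and a sample conveys at most $\log(1+S)$ nats, so at least
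\begin{equation}\label{eq:intro}
\frac{k\log(N/k)}{\log(1+S)}
\end{equation}
samples are needed. A matched filter that treats the other echoes as noise calls for about $(1+1/S)\,k\log(N/k)$ samples. This exceeds \eqref{eq:intro} by a factor that is unbounded in $S$. For Gaussian measurement matrices, the analogue of \eqref{eq:intro} is attained by exhaustive search~\cite{RXZ}, and there is evidence that efficient algorithms fall short of it~\cite{GZ}. Sparse Fourier transforms~\cite{GMS,HIKP,PS} are very fast, but their sample bounds are of order $k\log(N/k)$ at best.

In this paper, we show that a suitable choice of frequencies removes the conflict.

\subsection{Matched Filtering of Many Echoes}

\subsubsection{The Successive Matched Filter}

We sample the spectrum in clusters of $L$ consecutive frequencies, spaced slightly more finely than the range of delays requires. Within a cluster, an echo interferes mainly with those whose delays differ from its own by about $1/L$ of that range. Because of the oversampling, nothing lies to the left of the earliest echoes. We locate these with a matched filter and subtract them, after which the next ones have nothing to their left.

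Every echo is therefore processed while it has interference on one side only. In that position, the best linear filter yields a signal-to-interference ratio proportional to $\log(1+S)$, instead of $S/(1+S)$. This is exactly what \eqref{eq:intro} requires.

Two more devices make the procedure fast. The clusters are repeated along arithmetic progressions, so that an FFT separates each echo from all but a few others. The progressions start at random offsets of geometrically increasing size, so that each delay is found a few digits at a time.

\subsubsection{Analytical Framework and Summary of Main Results}

Section~\ref{sec:main} sets up the problem for a general template and a general distribution of echo strengths, and defines a sample count $m^\star$ that extends \eqref{eq:intro}. Theorem~\ref{thm:converse} shows that no nonadaptive method succeeds with $(1-\eps)m^\star$ samples. Its proof is standard. Theorem~\ref{thm:main} is our main result. It shows that the successive matched filter succeeds with $(1+\eps)m^\star$ samples, in time $k$ times a power of $\log N$. The proofs are in Section~\ref{sec:theory} and the appendices.

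\subsubsection{Exchanging Time and Frequency}

The same theorems describe the estimation of $k$ tones from time-domain samples, which is the subject of Section~\ref{sec:tones}. There we also record a by-product of the converse argument. A sparse Fourier transform with the usual $\ell_2/\ell_2$ guarantee needs $\Omega(k\log(N/k))$ samples even if it is adaptive. This removes a factor of $\log\log N$ from the lower bound in~\cite{HIKP}.

\subsection{Related Work}

We know of no earlier algorithm that attains the information-theoretic sample count for this problem in time sublinear in $N$. Convex programs recover off-grid spikes from random frequency samples~\cite{TBSR}, and on a grid the restricted isometry property is now known to hold with $O(k\log k\log(N/k))$ samples~\cite{BIK}. These methods take time at least linear in $N$. Sublinear-time transforms have been developed for worst-case signals on a grid~\cite{GMS,HIKP,Kap,CL}, for continuous frequencies~\cite{PS,CCSW}, and for random supports~\cite{PR}. Most of them handle more general signals and noise than we do, but they do not identify the optimal number of samples beyond its order. We borrow from this literature the use of tapered arithmetic progressions for hashing, and coarse-to-fine location. Some structure in the frequencies is probably necessary for speed. With independent uniform frequencies, locating even one echo resembles the one-dimensional learning with errors problem, which is as hard as worst-case lattice problems~\cite{BLPRS}.

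The link between support recovery and multiple-access channels is developed in~\cite{JKR}. Formulas like our $m^\star$ appear in~\cite{RG,SC,RXZ} for matrices with independent entries and decoders that search exhaustively. In unsourced random access, splitting each index into short pieces is a known way to reduce the size of the search~\cite{FJC}. For the regime in which $k$ is proportional to $N$, see~\cite{TCVS}.

Our mechanism is a form of spatial coupling~\cite{KRU,DJM}. Javanmard and Montanari~\cite{JM} proposed coupling Fourier-type measurements by means of windows, and Barbier, Sch\"ulke, and Krzakala~\cite{BSK} studied coupled arrays of Fourier blocks empirically. Those designs change the measurement operator and are decoded by message passing over all $N$ unknowns. We use plain samples of the spectrum, and the coupling comes from their positions alone. The efficiency of one-sided cancellation is the principle behind decision feedback~\cite{CDEF,VG} and staggered interference cancellation~\cite{HSPT}. Our key lemma combines a shift argument, in the spirit of~\cite{YJNP}, with Landau's trace estimate~\cite{Landau}.

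\section{Analytical Framework and Main Results}\label{sec:main}

\subsection{Problem Statement}

\subsubsection{Signal Model}

We write $e(t)=e^{2\pi\mathrm{i}t}$ and use natural logarithms. The range of delays is normalized to $[0,1]$, and the observable band is $[-N,N]$. The template has spectrum $\widehat s(f/N)$, where $\widehat s$ is a fixed known function, continuous at $0$, with $|\widehat s|\le|\widehat s(0)|=1$.

The received signal consists of $k$ echoes. Their delays $\tau_i$ are independent and uniform on $[0,1]$. Their amplitudes $c_i\in\C$ are i.i.d.\ and independent of the delays. The power $p_i=|c_i|^2$ has a fixed known law $\mu$, whose support has minimum $p_->0$ and maximum $p_+<\infty$. Nothing is assumed about the distribution of the phases. The receiver knows $k$, but none of the $\tau_i$ or $c_i$.

\subsubsection{Observations}

For frequencies $f_1,\dots,f_m\in[-N,N]$, we observe
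\begin{equation}\label{eq:model}
y_r=\widehat s(f_r/N)\sum_{i=1}^k c_i\,e(-f_r\tau_i)+\sqrt{k}\,z_r,\qquad r=1,\dots,m,
\end{equation}
where the $z_r$ are independent standard complex Gaussian variables. With this scaling, $\E p_i$ is the signal-to-noise ratio at the peak of the spectrum. The frequencies are \emph{nonadaptive} if they are independent of the echoes and the noise. They are \emph{adaptive} if $f_r$ may depend on earlier samples.

\subsubsection{Estimation}

An estimator returns a list of at most $k$ delays. An echo is \emph{located} if some entry of the list lies within $1/N$ of its delay. Let $\mathcal E$ be the expected fraction of echoes that are not located. All limits are taken along an arbitrary sequence with
\[
k\to\infty\qquad\text{and}\qquad N/k\to\infty .
\]

\subsection{The Shannon Limit and Its Attainment}

Let $p(u)$, $0<u<1$, be the nondecreasing quantile function of $\mu$, and define
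\begin{equation}\label{eq:cap}
\cC=\inf_{0<\beta\le1}\ \frac1\beta\log\Big(1+\int_0^\beta p(u)\,du\Big),
\qquad m^\star=\frac{k\log(N/k)}{\cC}.
\end{equation}
The term with parameter $\beta$ is the multiple-access constraint on the weakest $\beta k$ echoes. We have $\cC\ge\log(1+p_-)>0$. If every echo has power $S$, then $\cC=\log(1+S)$.

The following converse is proved in Section~\ref{sec:pfconverse}.

\begin{thm}\label{thm:converse}
Fix $\eps\in(0,1)$. Every estimator has $\liminf\mathcal E>0$ in each of the following cases:
\begin{enumerate}
\item[(a)] the frequencies are nonadaptive and $m\le(1-\eps)m^\star$;
\item[(b)] the frequencies are adaptive and $m\le(1-\eps)k\log(N/k)/p_-$.
\end{enumerate}
\end{thm}

Our main theorem matches part (a). It is proved in Section~\ref{sec:pfmain}. We count arithmetic operations, including evaluations of $e(\cdot)$ and $\widehat s$.

\begin{thm}\label{thm:main}
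Fix $\eps\in(0,1)$. There are nonadaptive frequencies and an algorithm for which $\mathcal E\to0$ and, for all sufficiently large $k$ and $N/k$,
\[
m\le(1+\eps)\,m^\star
\qquad\text{and}\qquad
\text{number of operations}\le k(\log N)^{C_0/\eps^2},
\]
where $C_0$ is a universal constant. The algorithm also estimates the amplitudes with error $o(1)$, except for a vanishing expected fraction of the echoes.
\end{thm}

The theorem covers the whole sublinear regime, every fixed signal-to-noise ratio, and every law $\mu$ as above. The frequencies that we construct are random. Since $\mathcal E$ is an average, some deterministic choice does at least as well.

\subsection{Example: A Gaussian Pulse}

The Gaussian pulse studied in~\cite{ERW} corresponds to $\widehat s(x)=e^{-9x^2/2}$. For echoes of equal strength at $S=100$, our theorems give $m^\star\approx0.22\,k\log(N/k)$. Treating interference as noise would call for $1.01\,k\log(N/k)$ samples. If half of the echoes have power $1$ and half have power $100$, the infimum in \eqref{eq:cap} is attained at $\beta=1/2$, and $m^\star\approx1.23\,k\log(N/k)$.

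These figures do not depend on the shape of the pulse. Almost all of our samples are taken close to the peak of the spectrum, so the measures of spectral concentration in~\cite{ERW} play no role.

\subsection{The Successive Matched Filter}\label{sec:scheme}

We now describe the method. From here on, $1/\eps$ is an integer that is at least $100$. We will obtain $m\le(1+35\eps)m^\star$, which suffices after renaming $\eps$.

Put $\lambda=1-\eps$ and rescale time so that the delays are uniform on $[0,\lambda]$. This replaces $N$ by $N/\lambda$, which we again call $N$. Put $R=N/k$. Choose $\gamma\in(0,1]$ such that $|\widehat s|^2\ge1/(1+\eps)$ on $[-\gamma,\gamma]$. We sample only in $|f|\le\gamma N$. After division by the template, the sample at frequency $f$ is
\[
y(f)=\sum_i c_i\,e(-f\tau_i)+z(f),
\]
where the $z(f)$ are independent centered complex Gaussians of variance at most $(1+\eps)k$.

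\subsubsection{The Order of Cancellation}

Choose finitely many disjoint open intervals $(\underline p_\nu,\overline p_\nu)$ with $\overline p_\nu\le(1+\eps)\underline p_\nu$, whose masses $\mu_\nu$ under $\mu$ are positive and sum to $1$. We call them \emph{classes}. Put $S_\nu=\mu_\nu\overline p_\nu/\lambda$, so that $\sum_\nu S_\nu\le2p_+$.

The signature of a delay $t$ on a cluster of $L$ frequencies is $v(t)=(e(-qt))_{q=0}^{L-1}$. Define
\[
\Theta(x,x')=\int_x^{x'}v(t)v(t)^*\,dt .
\]
Suppose that, in each class $\nu$, the echoes with delay below $x_\nu$ have been cancelled. Up to scale, the covariance of the noise and the remaining echoes is then
\begin{equation}\label{eq:K}
K=I+\sum_\nu S_\nu\,\Theta(x_\nu,\lambda).
\end{equation}
The next lemma says that some class can always advance at the full rate. It is proved in Appendix~\ref{app:front}.

\begin{lem}\label{lem:front}
There is an $L$, depending only on $\eps$ and $p_+$, with the following property. Whenever the numbers $x_\nu\in[0,\lambda]$ are not all equal to $\lambda$, some class $\nu$ with $x_\nu<\lambda$ satisfies
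\[
\overline p_\nu\,v(x_\nu)^*K^{-1}v(x_\nu)\ \ge\ (1-\eps)^2L\,\cC .
\]
\end{lem}

Fix this $L$. Fix an integer $a\ge8\pi L^2(1+p_++p_+/\cC)/\eps$ such that $a\lambda$ is an integer. Divide $[0,\lambda)$ into \emph{slices} of length $1/a$. A \emph{type} is a pair consisting of a class and a slice.

We order the types as follows. Start with every $x_\nu=0$. Pick a class $\nu$ as in Lemma~\ref{lem:front}, and declare the next type to be $\nu$ together with $[x_\nu,x_\nu+1/a)$. Attach to this type the current matrix $K$ and the filter
\[
u=\frac{K^{-1}v(x_\nu)}{v(x_\nu)^*K^{-1}v(x_\nu)} .
\]
Then increase $x_\nu$ by $1/a$ and repeat. The process lists all of the types, say $G$ of them, and $G$ does not depend on $k$ or $N$. Each filter satisfies
\begin{equation}\label{eq:filter}
\|u\|^2\le u^*Ku\le\frac{\overline p_\nu}{(1-\eps)^2L\cC}\le\frac{2p_+}{L\cC},
\qquad |u^*v(t)-1|\le\eps\ \text{ for $t$ in its slice}.
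\end{equation}
The last bound follows from $\|v'\|\le2\pi L^{3/2}$ and the choice of $a$.

\subsubsection{The Frequencies}

Let $\rho$ be a large integer, to be chosen last. Set
\[
B=\lceil k/\rho\rceil,\qquad D=\rho^2,\qquad w=\lceil(\log R)^{1/8}\rceil,\qquad W_0=kw^4 .
\]
The number of stages and their bandwidths are
\[
\Lambda=\Big\lfloor\frac{\eps^2\log(\gamma N/2W_0)}{2\log\log R}\Big\rfloor,\qquad
M=\Big(\frac{\gamma N}{2W_0}\Big)^{1/\Lambda},\qquad W_\ell=W_0M^\ell .
\]
Thus $W_\Lambda=\gamma N/2$ and $(\log R)^{2/\eps^2}\le M=(\log R)^{(2+o(1))/\eps^2}$.

Let $\sigma(x)=\sin(2\pi x)/(2\pi x)$, and put
\[
\eta=\min\Big\{\eps,\ \tfrac16\big(1-\sup_{|x|>\gamma/2}\sigma(x)\big)\Big\}.
\]
Choose $\kappa\in(0,1]$ such that $\sigma\ge1-\eta$ on $[-\kappa,\kappa]$. With $V_\star=(1+11\eps)\rho/(L\cC)$, set
\[
n_\ell=\lceil(1+20\eps)V_\star\log M\rceil\quad(1\le\ell<\Lambda),\qquad
n_\Lambda=\lceil3C_1\rho\,\eta^{-2}\log M\rceil,
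\]
where $C_1$ is the constant in \eqref{eq:Vtop} below. We sample the following frequencies.
\begin{itemize}
\item A \emph{pilot} set, consisting of the integers $f$ with $|f|<W_0$.
\item For each stage $1\le\ell\le\Lambda$, a set $\cB_\ell$ of $n_\ell$ independent offsets is drawn uniformly from $[-W_\ell,W_\ell]$. Each offset $b$ contributes the $LB$ frequencies
\[
b+q+aq',\qquad 0\le q<L,\quad 0\le q'<B .
\]
\end{itemize}
These frequencies are almost surely distinct. For large $R$ they lie in $[-\gamma N,\gamma N]$.

\subsubsection{The Algorithm}

Write $\|\vartheta\|$ for the distance from a real number $\vartheta$ to $\Z$. Fix a smooth function $0\le h\le1$, compactly supported in $(0,1)$, with $\int h>1-\eps$. Put
\[
H(\vartheta)=\frac1B\sum_{q'=0}^{B-1}h(q'/B)\,e(q'\vartheta).
\]
For large $B$ we have $H(0)\ge1-\eps$. Summation by parts twice, Parseval's identity, and termwise differentiation give
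\begin{equation}\label{eq:H}
|H(\vartheta)|\le\min\Big\{1,\frac{C_h}{(1+B\|\vartheta\|)^2}\Big\},\qquad
\int_0^1|H|^2\le\frac1B,\qquad |H'|\le2\pi B .
\end{equation}

\paragraph{Step 1: coarse detection.}
On the grid $\Z/(kw^5)$, compute
\[
P(t)=\frac1{W_0}\sum_{|f|<W_0}\Big(1-\frac{|f|}{W_0}\Big)y(f)\,e(ft).
\]
Divide $[0,1)$ into $kw^2$ equal \emph{cells}. In each cell, find the grid point $t$ that maximizes $|P|$. If $t<\lambda$ and $|P(t)|^2$ lies in a class, record a \emph{detection} $i$ with coarse delay $t_i=t$ and amplitude $\widehat c_i=P(t)$. These two values determine its type.

Let $\vartheta_i$ be the point of $\Z/(\rho B)$ nearest to $at_i$. Another detection $j$ is a \emph{neighbor} of $i$ if $\|at_j-\vartheta_i\|\le D/B$.

\paragraph{Step 2: hashing.}
For each offset $b$, use $L$ FFTs to compute, at all $\vartheta\in\Z/(\rho B)$, the vector $Y_b(\vartheta)\in\C^L$ with entries $B^{-1}\sum_{q'}h(q'/B)\,e(q'\vartheta)\,y(b+q+aq')$. Then
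\begin{equation}\label{eq:Y}
Y_b(\vartheta)=\sum_j c_j\,e(-b\tau_j)\,v(\tau_j)\,H(\vartheta-a\tau_j)+\text{noise}.
\end{equation}
Given $b$, the noise has independent complex Gaussian entries of variance at most $(1+\eps)\rho$.

\paragraph{Step 3: cancellation and matched filtering.}
Process the detections in the order of their types. For detection $i$, let $u$ be the filter of its type, and put $\widehat\alpha_i=\widehat c_iH(0)\,u^*v(t_i)$. For $b\in\cB_\ell$, form
\begin{equation}\label{eq:xihat}
\widehat\xi_b=\frac{1}{\widehat\alpha_i}\,u^*\Big(Y_b(\vartheta_i)-\sum_{j}\widehat c_j\,e(-b\widehat\tau_j)\,v(\widehat\tau_j)\,H(\vartheta_i-a\widehat\tau_j)\Big).
\end{equation}
For $\ell<\Lambda$, the sum runs over the neighbors of strictly earlier type, whose final estimates $\widehat\tau_j$ are already available. For $\ell=\Lambda$, the sum is empty. The values of $H$ in this sum are read from a table of spacing $1/(Bw)$, computed by one FFT.

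Start from $\widehat\tau^{(0)}=t_i$. For $\ell=1,\dots,\Lambda$, let $\widehat\tau^{(\ell)}$ maximize the correlation
\[
\widehat\Phi_\ell(t)=\frac1{n_\ell}\sum_{b\in\cB_\ell}\Re\big[\widehat\xi_b\,e(bt)\big]
\qquad\text{over } t\in\frac{\kappa}{W_\ell}\Z,\quad |t-\widehat\tau^{(\ell-1)}|\le\frac{2}{\eps W_{\ell-1}} .
\]
The final estimate is $\widehat\tau_i=\widehat\tau^{(\Lambda)}$. We return the pairs $(\widehat\tau_i,\widehat c_i)$, keeping any $k$ of them if there are more than $k$.

\section{Multiple Tone Estimation}\label{sec:tones}

\subsection{An Optimal Off-Grid Sparse Fourier Transform}

Consider $x(t)=\sum_{i=1}^kc_i\,e(f_it)$, where the $f_i$ are independent and uniform on $[0,1]$ and the amplitudes are as before. We may sample $x$ at times $|t|\le N$, in independent complex Gaussian noise of variance $k$. This is \eqref{eq:model} with $\widehat s\equiv1$, so Theorems~\ref{thm:converse} and~\ref{thm:main} give the following.

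\begin{corl}
The number of nonadaptive samples needed to estimate all but a vanishing expected fraction of the $f_i$ to within $1/N$ is $(1+o(1))m^\star$. For each fixed $\eps>0$, this can be done with $(1+\eps)m^\star$ samples and $k(\log N)^{O(1/\eps^2)}$ operations.
\end{corl}

\subsection{Adaptive Sampling}

Hassanieh, Indyk, Katabi, and Price~\cite{HIKP} proved that an adaptive sparse Fourier transform needs $\Omega(k\log(N/k)/\log\log N)$ samples. The argument for Theorem~\ref{thm:converse}(b) removes the denominator.

\begin{prop}
Fix $C\ge1$. Suppose that a randomized algorithm adaptively reads $m$ discrete Fourier coefficients of an arbitrary $x\in\C^N$ and, with probability at least $3/4$, returns $x'$ such that $\|x'-x\|\le C\min_{\|x''\|_0\le k}\|x''-x\|$. If $N/k$ exceeds a universal constant, then $m\ge c\,k\log(N/k)$, where $c>0$ depends only on $C$.
\end{prop}

\begin{proof}
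Take $k$ disjoint blocks of $\lfloor N/k\rfloor$ coordinates. Let $x_0$ have a single $1$ in each block, at independent uniform positions $\tau_i$. Put $x=x_0+g$, where $g$ has independent complex Gaussian entries of variance $\delta k/N$ and $\delta=1/(16(C+1)^2)$.

With probability at least $1/2$, the algorithm succeeds and $\|g\|^2\le4\delta k$. In that case $\|x'-x_0\|^2\le k/4$. A block in which the largest entry of $x'$ is not at $\tau_i$ contributes at least $1/2$ to this squared error. Hence some $\tau_i$ is found with probability at least $1/4$. By Fano's inequality, the samples carry at least $\frac14\log\lfloor N/k\rfloor-\log2$ nats about this $\tau_i$, given the other positions.

Given the other positions, each new unnormalized Fourier coefficient is a known number, plus a term of modulus one, plus fresh noise of variance $\delta k$. It therefore carries at most $1/(\delta k)$ nats, however its frequency was chosen.
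\end{proof}

We close by noting the limits of our results. They are asymptotic, and the constants in our construction are far too large for practice. Theorem~\ref{thm:main} concerns random delays and allows a vanishing fraction of the echoes to be missed. Its proof needs the empty interval $(\lambda,1)$, so it does not apply to delays that fill a circle. Finally, the exact sample complexity of adaptive sampling remains open. For echoes of equal power $S$, our theorems determine it only to within the factor $S/\log(1+S)$.

\section{Theory}\label{sec:theory}

\subsection{Proof of Theorem~\ref{thm:converse} (Converse)}\label{sec:pfconverse}

We work in the original normalization \eqref{eq:model}. We condition throughout on the amplitudes and on any randomness used by the receiver. Let $Z$ be a collection of delays that does not include $\tau_i$, and let $\pi_i$ be the probability that echo $i$ is located. An independent copy of $\tau_i$ would be located with probability at most $2k/N$. The data processing inequality for relative entropy therefore gives
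\begin{equation}\label{eq:fano}
I(\tau_i;y\mid Z)\ \ge\ \pi_i\log(N/2k)-\log2 .
\end{equation}

For (a), choose $\beta$ such that $\log(1+\int_0^\beta p)\le(1+\eps)\beta\,\cC$. Let $J$ index the $\lfloor\beta k\rfloor$ weakest echoes, and let $Z$ consist of the other delays. Given $Z$, the signal part of each sample has variance at most $\sum_{i\in J}p_i$. Since the delays are independent,
\[
\sum_{i\in J}I(\tau_i;y\mid Z)\le I(\tau_J;y\mid Z)\le m\log\Big(1+\frac1k\sum_{i\in J}p_i\Big).
\]
The average $k^{-1}\sum_{J}p_i$ is bounded and converges in probability to $\int_0^\beta p$. We use \eqref{eq:fano} and average over the conditioning. The expected number of located echoes in $J$ is then at most $(1-\eps^2+o(1))\beta k$, so $\liminf\mathcal E\ge\eps^2\beta$.

For (b), let $Z$ consist of all delays other than $\tau_i$. Given $Z$ and the past samples, the next frequency is fixed, and the unknown part of the signal has modulus at most $|c_i|$. The chain rule gives $I(\tau_i;y\mid Z)\le mp_i/k$. By \eqref{eq:fano}, every echo with $p_i\le(1+\eps)p_-$ has $\pi_i\le1-\eps^2+o(1)$. Such echoes form a positive expected fraction of the total. \qed

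\subsection{Proof of Theorem~\ref{thm:main} (Achievability)}\label{sec:pfmain}

\subsubsection{Setup}

We use the notation of Section~\ref{sec:scheme}, and hold $\rho$ fixed until the end of the proof. The constants $c,C_1,C_2$ and those implied by $O(\cdot)$ may depend on $\eps$, $\mu$, and the template, but not on $\rho$, $k$, or $N$. Terms written $o(1)$ tend to zero for each fixed $\rho$.

The pilot and the last stage together use $o(k\log R)$ samples. Since $\Lambda\log M\le\log R$, the other stages use at most
\[
\Lambda\,n_1LB\le(1+o(1))(1+20\eps)(1+11\eps)\,\frac{k\log R}{\cC}
\]
samples. Hence $m\le(1+35\eps)m^\star$ eventually.

Step 1 is an FFT of length $kw^5$. Step 2 consists of $O(\rho\log R)$ FFTs of length $\rho B\le k+\rho$. There are at most $kw^2$ detections. Each has $O(\rho^3w^2)$ neighbors, which are found by sorting. For each detection and each of the $O(\rho\log R)$ offsets, Step 3 handles these neighbors and $O(M)$ candidate delays. The total is eventually at most $k(\log N)^{3/\eps^2}$ operations. It remains to bound $\mathcal E$.

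The following description of Step 1 is proved in Appendix~\ref{app:pilot}.

\begin{lem}\label{lem:pilot}
The cells can be labeled clean or dirty, in a way that depends only on the echoes and the pilot noise, so that the expected number of dirty cells is $o(k)$ and the following holds for large $R$. A clean cell contains at most one echo, and it produces a detection exactly when it contains one. In that case the echo and the detection have the same type, $|t_i-\tau_i|\le1/W_0$, and $|\widehat c_i-c_i|=O(1/w)$.
\end{lem}

In clean cells we identify echoes with their detections.

\subsubsection{Regular Arcs}

We say that a delay $t$ \emph{folds} to $at\bmod1$. Since $a\lambda$ is an integer, the folded delay of an echo is uniform on the circle and independent of its type. Divide the circle into $B$ equal arcs. For an arc $A$, let $A^+$ be the union of the $4D+1$ arcs at most $2D$ steps from $A$. We call $A$ \emph{regular} if the following four conditions hold.
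\begin{enumerate}
\item[(R1)] At most $Q=2\rho(4D+1)$ echoes fold into $A^+$.
\item[(R2)] For every $\vartheta\in A^+\cap\Z/(\rho B)$ and every type, with class $\nu$,
\[
\sum_{j\text{ of that type}}|H(\vartheta-a\tau_j)|^2\le(1+\eps)\frac{\rho\mu_\nu}{a\lambda},
\qquad
\sum_{j:\ \|\vartheta-a\tau_j\|>(D-1)/B}|H(\vartheta-a\tau_j)|\le\frac{4C_h}{\rho}.
\]
\item[(R3)] Every cell with a point that folds into $A^+$ is clean.
\item[(R4)] The echoes that fold into $A^+$ satisfy $|\sum_jq_j\tau_j|\ge1/(kw^2)$ for every nonzero integer vector $(q_j)$ with $|q_j|\le\log w$.
\end{enumerate}
The next lemma is proved in Appendix~\ref{app:regular}.

\begin{lem}\label{lem:regular}
The expected fraction of irregular arcs is at most $C_2\rho^3e^{-c\rho}+o(1)$.
\end{lem}

\subsubsection{One Echo with Exact Cancellation}

Condition on the echoes and the pilot. The offsets and the remaining noise are independent of these. Fix an echo $i$ that folds into a regular arc $A$, and let $\nu$, $K$, and $u$ belong to its type.

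By (R3) and Lemma~\ref{lem:pilot}, echo $i$ is detected, and
\[
\|\vartheta_i-a\tau_i\|\le\frac1{\rho B}+\frac a{W_0}<\frac1B .
\]
For the same reasons, every neighbor of $i$ is a true echo that folds into $A^+$, and every echo $j\ne i$ with $\|\vartheta_i-a\tau_j\|\le(D-1)/B$ is a neighbor of $i$.

For a stage $\ell<\Lambda$, let $U$ be the set of neighbors whose type is not earlier than that of $i$. For $\ell=\Lambda$, let $U$ be the set of all neighbors. We define an ideal version of \eqref{eq:xihat} by
\[
\xi_b=e(-b\tau_i)+\sum_{j\in U}\alpha_j\,e(-b\tau_j)+\zeta_b,
\qquad
\alpha_j=\frac{c_j\,u^*v(\tau_j)\,H(\vartheta_i-a\tau_j)}{\widehat\alpha_i}.
\]
Here $\zeta_b$ is the noise in $u^*Y_b(\vartheta_i)/\widehat\alpha_i$. The variable $\xi_b$ does not involve any decision made in Step 3. Given $b$, the variance of $\zeta_b$ is at most $V_0=(1+\eps)\rho\|u\|^2/|\widehat\alpha_i|^2$. Put
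\[
V=V_0+\sum_{j\in U}|\alpha_j|^2 .
\]

We first bound $V$ for $\ell<\Lambda$. The derivative of $|u^*v(t)|^2$ is at most $4\pi L^2\|u\|^2$ in absolute value. For $\tau$ in a slice $I$, it follows that
\[
|u^*v(\tau)|^2\le a\int_I|u^*v(t)|^2\,dt+\frac{4\pi L^2}{a}\|u\|^2 .
\]
The types that are not earlier than that of $i$ are exactly those counted in \eqref{eq:K}. Summing over them with (R2), and using $\sum S_{\nu'}\le2p_+$ and the choice of $a$, we obtain
\[
\sum_{j\in U}p_j|u^*v(\tau_j)|^2|H(\vartheta_i-a\tau_j)|^2\le(1+\eps)\rho\,\big(u^*(K-I)u+\eps\|u\|^2\big).
\]
Therefore $|\widehat\alpha_i|^2V\le(1+\eps)^2\rho\,u^*Ku$. Also, $|\widehat\alpha_i|^2\ge(1-\eps)^4\,\overline p_\nu/(1+\eps)$ by \eqref{eq:filter}. Using \eqref{eq:filter} once more gives, for large $\rho$,
\begin{equation}\label{eq:V}
V+2\ \le\ \frac{(1+\eps)^3}{(1-\eps)^6}\cdot\frac{\rho}{L\cC}+2\ \le\ V_\star\qquad(\ell<\Lambda).
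\end{equation}
For the last stage, (R2) and the bound $|u^*v|^2\le L\|u\|^2$ give a constant $C_1$ such that
\begin{equation}\label{eq:Vtop}
V+2\le C_1\rho\qquad(\ell=\Lambda).
\end{equation}

Define the ideal correlation and its deviation from the sinc pulse by
\[
\Phi_\ell(t)=\frac1{n_\ell}\sum_{b\in\cB_\ell}\Re[\xi_b\,e(bt)],\qquad
E_\ell(t)=\Phi_\ell(t)-\sigma\big(W_\ell(t-\tau_i)\big).
\]
The next lemma shows that the interference is no worse than Gaussian noise of the same variance. It is proved in Appendix~\ref{app:tail}.

\begin{lem}\label{lem:tail}
Let $V'\ge V+2$, $0<x\le1$, and $|t-\tau_i|\le3/(\eps W_0)$. For either choice of sign,
\[
\P\{\pm E_\ell(t)>x\}\le\exp\big(-n_\ell\,(x^2/V'-o(1))\big).
\]
The term $o(1)$ is uniform in $\ell$, $t$, $x$, $V'$, and the conditioning.
\end{lem}

Let $\mathcal T_\ell$ be the set of points of $\kappa\Z/W_\ell$ within $3/(\eps W_{\ell-1})$ of $\tau_i$. It has $O(M)$ elements. Let $t_\ell^\circ$ be the one nearest to $\tau_i$. We call echo $i$ \emph{quiet} if
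\begin{align*}
&E_\ell(t_\ell^\circ)\ge-\eps\quad\text{and}\quad\max_{t\in\mathcal T_\ell}E_\ell(t)\le1-6\eps\qquad\text{for all }\ell<\Lambda,\\
&\max_{t\in\mathcal T_\Lambda}|E_\Lambda(t)|\le\eta .
\end{align*}
Since $\eps\le1/100$, we have $(1+20\eps)(1-6\eps)^2\ge1+2\eps$. Lemma~\ref{lem:tail}, together with \eqref{eq:V}, \eqref{eq:Vtop}, and the union bound, shows that eventually
\begin{equation}\label{eq:quiet}
\P\{i\text{ is not quiet}\}\le\Lambda\big(M^{-\eps^2}+O(M^{-\eps})\big)+O(M^{-1})=O(1/\log R).
\end{equation}
The last step uses $\Lambda\le\log R$ and $M^{\eps^2}\ge(\log R)^2$.

\subsubsection{Removing the Idealization}

\begin{lem}\label{lem:step}
Let $\rho$ be sufficiently large, and then let $k$ and $R$ be sufficiently large. Suppose that echo $i$ folds into a regular arc and is quiet. Suppose also that $|\widehat\tau_j-\tau_j|\le1/N$ for every neighbor $j$ of earlier type. Then $|\widehat\tau_i-\tau_i|\le1/N$.
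\end{lem}

\begin{proof}
By \eqref{eq:Y}, the difference $\widehat\xi_b-\xi_b$ has three parts.

First, the coefficient of $e(-b\tau_i)$ in $\widehat\xi_b$ is $c_i\,u^*v(\tau_i)H(\vartheta_i-a\tau_i)/\widehat\alpha_i$. This equals $1+O(1/\rho)+o(1)$, by \eqref{eq:H} and Lemma~\ref{lem:pilot}. Second, the echoes that are not neighbors of $i$ contribute $O(1/\rho)$ in total, by (R2).

Third, when $\ell<\Lambda$ there are at most $Q$ cancellation errors. For each of them,
\[
|\widehat c_j-c_j|=O(1/w),\qquad
|b|\,|\widehat\tau_j-\tau_j|\le W_{\Lambda-1}/N\le1/M,\qquad
aB|\widehat\tau_j-\tau_j|=O(1/R),
\]
and the table of $H$ has error $O(1/w)$. Their sum is therefore $o(1)$.

Thus $|\widehat\xi_b-\xi_b|\le\eta$ for every offset, and $|\widehat\Phi_\ell-\Phi_\ell|\le\eta$ everywhere.

Suppose that $|\widehat\tau^{(\ell-1)}-\tau_i|\le1/(\eps W_{\ell-1})$, as is the case for $\ell=1$. The set searched at stage $\ell$ then contains $t^\circ_\ell$ and is contained in $\mathcal T_\ell$.

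If $\ell<\Lambda$, then $\widehat\Phi_\ell(t_\ell^\circ)\ge1-3\eps$. Any $t\in\mathcal T_\ell$ with $|t-\tau_i|>1/(\eps W_\ell)$ has $\sigma(W_\ell(t-\tau_i))\le\eps$, and so $\widehat\Phi_\ell(t)\le1-4\eps$. Hence $|\widehat\tau^{(\ell)}-\tau_i|\le1/(\eps W_\ell)$, and the induction continues.

If $\ell=\Lambda$, then $\widehat\Phi_\Lambda(t_\Lambda^\circ)\ge1-3\eta$. Any $t\in\mathcal T_\Lambda$ with $|t-\tau_i|>1/N=\gamma/(2W_\Lambda)$ has $\widehat\Phi_\Lambda(t)\le1-6\eta+2\eta$. The conclusion follows.
\end{proof}

\subsubsection{Completing the Proof}

Call an arc \emph{good} if it is regular and all echoes that fold into it are quiet. By Lemma~\ref{lem:regular}, (R1), and \eqref{eq:quiet}, the expected fraction of arcs that are not good is at most $C_2\rho^3e^{-c\rho}+o(1)$.

Consider an echo whose type is the $g$th in our order. We claim that $|\widehat\tau_i-\tau_i|\le1/N$ if all arcs within $2Dg$ steps of its own are good. Indeed, its neighbors of earlier type fold into arcs at most $2D$ steps away, so they satisfy the hypothesis of the claim for their own types. The claim follows from Lemma~\ref{lem:step} by induction on $g$.

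Errors are thus confined to arcs within $2DG$ steps of an arc that is not good. The expected fraction $\phi$ of such arcs satisfies
\[
\phi\le(4DG+1)\big(C_2\rho^3e^{-c\rho}+o(1)\big).
\]
The number of echoes in one arc has second moment at most $\rho^2+\rho$. By the Cauchy--Schwarz inequality, the expected number of echoes in these arcs is at most $B\sqrt{\phi(\rho^2+\rho)}$.

The number of detections exceeds $k$ by at most the number of dirty cells. Shortening the list to $k$ entries therefore loses $o(k)$ echoes in expectation. Altogether,
\[
\limsup\mathcal E\le O\big(\rho^{5/2}e^{-c\rho/2}\big).
\]
For each fixed large $\rho$, the bounds on the number of samples and operations hold eventually. Letting $\rho\to\infty$ sufficiently slowly preserves both bounds and gives $\mathcal E\to0$. The statement about amplitudes follows from Lemma~\ref{lem:pilot}. \qed

\appendix

\section{Proof of Lemma~\ref{lem:front}}\label{app:front}

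Let $J=\{\nu:x_\nu<\lambda\}$ and $S=\sum_{\nu\in J}S_\nu$, and put $\Gamma(x)=v(x)^*K^{-1}v(x)$. Translation by $t$ multiplies every signature by the same diagonal unitary matrix. Hence
\[
\log\det\Big(I+\sum_{\nu\in J}S_\nu\,\Theta(x_\nu+t,\lambda+t)\Big)
\]
does not depend on $t$. Differentiating at $t=0$ gives
\begin{equation}\label{eq:shift}
\sum_{\nu\in J}S_\nu\,\Gamma(x_\nu)=S\,\Gamma(\lambda).
\end{equation}

Define $F(x)=\log\det(I+S\,\Theta(0,x))$. By the same invariance,
\[
F'(x)=S\,v(x)^*\big(I+S\,\Theta(0,x)\big)^{-1}v(x)=S\,v(0)^*\big(I+S\,\Theta(-x,0)\big)^{-1}v(0).
\]
The last expression is nonincreasing in $x$, so $F$ is concave. Since $K\preceq I+S\,\Theta(0,\lambda)$,
\begin{equation}\label{eq:concave}
S\,\Gamma(\lambda)\ \ge\ F'(\lambda)\ \ge\ \frac{F(1)-F(\lambda)}{1-\lambda}.
\end{equation}

We have $\Theta(0,1)=I$, so $F(1)=L\log(1+S)$. The matrix $\Theta=\Theta(0,\lambda)$ has eigenvalues in $[0,1]$ and trace $\lambda L$. By Parseval's identity and dominated convergence, as $L\to\infty$,
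\[
\frac1L\tr\Theta^2=\sum_{|d|<L}\Big(1-\frac{|d|}L\Big)\Big|\int_0^\lambda e(dt)\,dt\Big|^2\ \longrightarrow\ \lambda .
\]
Thus $\tr(\Theta-\Theta^2)/L\to0$. The function $\log(1+St)+S^2t^2/2$ is convex on $[0,1]$, which gives
\[
\log(1+St)\le t\log(1+S)+\frac{S^2}2\,t(1-t).
\]
Applying this to the eigenvalues of $\Theta$ and inserting the result in \eqref{eq:concave}, we get
\[
S\,\Gamma(\lambda)\ge L\log(1+S)-\frac{S^2}{2\eps}\tr(\Theta-\Theta^2)\ge(1-\eps)L\log(1+S).
\]
The last inequality holds for all $S\le2p_+$ once $L$ is large, because $S^2/\log(1+S)$ is bounded on that range.

Finally, put $\beta=\sum_{\nu\in J}\mu_\nu$. Then $S\ge\int_0^\beta p(u)\,du$, so $\log(1+S)\ge\beta\,\cC$ by \eqref{eq:cap}. Substituting in \eqref{eq:shift} yields
\[
\sum_{\nu\in J}\mu_\nu\,\overline p_\nu\Gamma(x_\nu)\ \ge\ \lambda(1-\eps)L\,\cC\sum_{\nu\in J}\mu_\nu .
\]
Since $\lambda=1-\eps$, at least one class in $J$ satisfies the required bound. \qed

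\section{Proof of Lemma~\ref{lem:pilot}}\label{app:pilot}

We have $P(t)=\sum_jc_jH_0(t-\tau_j)+\text{noise}$, where
\[
H_0(t)=\Big(\frac{\sin\pi W_0t}{W_0\sin\pi t}\Big)^2\le\frac1{(2W_0\|t\|)^2}.
\]
At each $t$, the noise is complex Gaussian with variance at most $2k/W_0=2w^{-4}$. Regard $[0,1)$ as a circle, and call a cell clean if the following conditions hold.
\begin{enumerate}
\item[(i)] It contains at most one echo, and no echo lies within $1/(kw^3)$ of its endpoints.
\item[(ii)] The noise is at most $1/w$ in modulus at each of its $w^3$ grid points.
\item[(iii)] The echoes at distance more than $1/(kw^3)$ from it satisfy $\sum_j\sup_tH_0(t-\tau_j)\le1/w$, where $t$ ranges over the cell.
\item[(iv)] It contains no echo whose power is within $w^{-1/2}$ of an endpoint of a class, or whose delay is within $1/W_0$ of an endpoint of a slice.
\end{enumerate}
For a given cell, (i) fails with probability $O(w^{-3})$, and (ii) fails with probability at most $w^3e^{-w^2/2}$. The sum in (iii) has mean at most
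\[
\frac{2k}\lambda\int_{1/(kw^3)}^\infty\frac{dx}{(2W_0x)^2}\le w^{-5},
\]
so (iii) fails with probability at most $w^{-4}$. There are $kw^2$ cells, so the expected number that violate (i)--(iii) is $O(k/w)$. The endpoints of the classes are not atoms of $\mu$, so the expected number that violate (iv) is $o(k)$.

In a clean cell with no echo, $|P|=O(1/w)$ on the grid, and there is no detection. In a clean cell with echo $i$, we have $P(t)=c_iH_0(t-\tau_i)+O(1/w)$ on the grid. The grid spacing is $1/(wW_0)$, so $H_0(t-\tau_i)\ge1-O(w^{-2})$ at the grid point nearest to $\tau_i$. The maximizer $t_i$ therefore has $H_0(t_i-\tau_i)\ge1-O(1/w)$. This implies $|t_i-\tau_i|\le1/W_0$ and $P(t_i)=c_i+O(1/w)$. By (iv), the echo is detected with the correct type. \qed

\section{Proof of Lemma~\ref{lem:regular}}\label{app:regular}

We use the following Chernoff bound. If a sum of independent $[0,1]$-valued variables has mean at most $\overline m$, then for $0<x\le1$ it exceeds $(1+x)\overline m$ with probability at most $e^{-x^2\overline m/3}$.

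The number of echoes that fold into $A^+$ has mean at most $Q/2$. Hence (R1) fails with probability at most $e^{-c\rho}$.

By \eqref{eq:H}, the first sum in (R2) has terms in $[0,1]$ and mean at most $k\mu_\nu/(a\lambda B)\le\rho\mu_\nu/(a\lambda)$. The second sum has terms at most $C_h/D^2$ and mean at most $2C_h\rho/D=2C_h/\rho$. Each inequality therefore fails with probability at most $e^{-c\rho}$. There are $O(\rho^3)$ inequalities in (R2).

A folded cell has length $a/(kw^2)=o(1/B)$, so it meets at most two arcs. By Lemma~\ref{lem:pilot}, the expected number of arcs that violate (R3) is $o(k)$, which is $o(B)$ for fixed $\rho$.

For (R4), condition on which echoes fold into $A^+$, and assume (R1). Their delays are then independent and uniform on a set of measure $\lambda(4D+1)/B\ge1/k$. For a fixed nonzero integer vector, $\sum_jq_j\tau_j$ thus has density at most $k$. It lies within $1/(kw^2)$ of zero with probability at most $2w^{-2}$. The union bound gives a failure probability of at most $2w^{-2}(2\log w+1)^Q=o(1)$. \qed

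\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

Let $|\theta|\le1$, let $b$ be uniform on $[-W_\ell,W_\ell]$, and write $\Delta=t-\tau_i$. We first estimate the mean of
\[
\Psi=\exp\big(\theta\cos2\pi b\Delta\big)\prod_{j\in U}\exp\big(\theta\Re[\alpha_j\,e(b(t-\tau_j))]\big).
\]
Expand each factor as a Fourier series in its own phase, and call the indices $q_i$ and $q_j$. The coefficients of $\varphi\mapsto\exp(\theta\Re[\alpha\,e(\varphi)])$ have absolute sum at most $e^{|\alpha|}$. Those with index exceeding $r$ in modulus have absolute sum at most $\sum_{r'>r}|\alpha|^{r'}/r'!$. The $\alpha_j$ are bounded and there are at most $Q$ factors. The terms in which some index exceeds $(\log w)/Q$ in modulus therefore contribute $o(1)$.

Any other term is a multiple of $e(b\omega)$, where
\[
\omega=\sum_{j\in U}q_j(\tau_i-\tau_j)+\Big(q_i+\sum_{j\in U}q_j\Big)\Delta .
\]
Suppose that $q_j\ne0$ for some $j\in U$. By (R4), the first sum is at least $1/(kw^2)$ in modulus. The second part is at most $3(\log w)/(\eps kw^4)$. Hence $|\omega|\ge1/(2kw^2)$ for large $w$, and
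\[
|\E\,e(b\omega)|=|\sigma(W_\ell\,\omega)|\le w^{-2}.
\]
These terms also contribute $o(1)$. Only the terms with $q_j=0$ for all $j\in U$ remain, and so
\[
\E\Psi=\E\,e^{\theta\cos2\pi b\Delta}\prod_{j\in U}\int_0^1e^{\theta|\alpha_j|\cos2\pi\varphi}\,d\varphi+o(1).
\]

Comparing power series shows that each integral is at most $e^{\theta^2|\alpha_j|^2/4}$. The cosine in the first factor lies in $[-1,1]$ and has mean $\sigma(W_\ell\Delta)$. By Hoeffding's lemma, that factor is at most $\exp(\theta\sigma(W_\ell\Delta)+\theta^2/2)$. Given $b$, the Gaussian variable $\Re[\zeta_b\,e(bt)]$ has moment generating function at most $e^{\theta^2V_0/4}$. Combining these bounds,
\[
\E\exp\Big(\theta\big(\Re[\xi_b\,e(bt)]-\sigma(W_\ell\Delta)\big)\Big)\le\exp\big(\theta^2(V+2)/4\big)+o(1).
\]
The $n_\ell$ summands of $\Phi_\ell(t)$ are independent. Markov's inequality with $\theta=\pm2x/V'$, which satisfies $|\theta|\le1$, completes the proof. \qed

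\end{document}
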